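\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Binary hypercuts and shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d$-dimensional hypercut is a minimal non-empty coboundary in the complete $d$-dimensional simplicial complex. Over $\F_2$, Linial, Newman, Peled, and Rabinovich showed that the largest $2$-dimensional hypercut on $n$ vertices omits $(3/4+o(1))n^2$ faces, while in even dimensions $d\geq 4$ they obtained the bound $o(n^{d+1})$. We prove that for every even $d\geq4$ the number of omitted faces is $(1+o(1))n^d/d!$. This matches the bound given by linear algebra, so dimension two is an exception. We also answer a question of the same authors by showing that, for large $n$, the largest $2$-dimensional hyperforest with empty shadow over $\F_2$ has exactly $\binom{n-1}{2}-2$ faces.
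\end{abstract}

\maketitle

\section{Introduction}

One of the first facts one meets in extremal graph theory is that a cut in $K_n$ has at most $\lfloor n^2/4\rfloor$ edges. Trees, cycles, and cuts all have analogues in simplicial complexes, and these have attracted much attention since Kalai~\cite{K:83} extended Cayley's formula to higher dimensions. For these analogues, however, even the size of the largest cut is hard to determine, and it depends on the field of coefficients. In this paper the field is $\F_2$.

Let $V$ be a set of $n$ vertices and let $V^{(k)}$ be the set of its $k$-element subsets. The members of $V^{(d+1)}$ are called $d$-faces. We identify each subset of $V^{(k)}$ with its indicator function $V^{(k)}\to\F_2$. Given $f\colon V^{(k)}\to\F_2$, define $\delta f\colon V^{(k+1)}\to\F_2$ by
\[
\delta f(\rho)=\sum_{v\in\rho}f(\rho\setminus\{v\})\,.
\]
A set of $d$-faces is a \emph{coboundary} if it equals $\delta f$ for some $f\colon V^{(d)}\to\F_2$, and a \emph{$d$-hypercut} is an inclusion-minimal non-empty coboundary. For $d=1$, these are the usual cuts of $K_n$. Hypercuts were studied by Newman and Rabinovich~\cite{NR:13} in connection with finite volume spaces. We write $h_d(n)$ for the largest size of a $d$-hypercut on $n$ vertices.

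There is a second way to look at this quantity. A set $A$ of $d$-faces is a \emph{hyperforest} if no non-empty subset of $A$ covers every member of $V^{(d)}$ an even number of times. The maximal hyperforests, called \emph{hypertrees}, have $\binom{n-1}{d}$ faces, and a hyperforest with one face fewer is an \emph{almost-hypertree}. The \emph{shadow} $\sh(A)$ of a hyperforest $A$ consists of the faces $\rho\notin A$ for which $A\cup\{\rho\}$ is not a hyperforest (see~\cite{LP:16} for the role of shadows in random complexes). By linear duality, a face lies outside $A\cup\sh(A)$ if and only if it belongs to a coboundary disjoint from $A$. The hypercuts are therefore precisely the complements of the sets $A\cup\sh(A)$ with $A$ an almost-hypertree, which gives the following bound.

\begin{observation}\label{obs:rank}
For $n>d\geq1$,
\[
h_d(n)\leq\binom{n}{d+1}-\binom{n-1}{d}+1\,,
\]
and the difference between the two sides is the least size of the shadow of a $d$-dimensional almost-hypertree on $n$ vertices.
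\end{observation}

When $d$ is odd, this bound is far from the truth. Every $(d+2)$-set then contains a face outside any given coboundary, so a hypercut omits a positive proportion of all faces and we are dealing with a Tur\'an-type problem. When $d$ is even, there is no such obstruction. This case was investigated by Linial, Newman, Peled, and Rabinovich~\cite{LNPR:19}, who found $h_2(n)$ exactly for large $n$. We only need the following form of their results.

\begin{theorem}[\cite{LNPR:19}]\label{thm:LNPR}
We have $h_2(n)=\binom n3-\big(\frac34+o(1)\big)n^2$. For every even $d\geq4$, we have $h_d(n)=\binom{n}{d+1}-o(n^{d+1})$.
\end{theorem}

Thus, a $2$-hypercut must omit about $3/2$ times as many faces as Observation~\ref{obs:rank} requires. In higher even dimensions, the order of magnitude of the number of omitted faces was left open. Our main result determines this number asymptotically and shows that the extra factor disappears as soon as $d\geq4$.

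\begin{theorem}\label{thm:main}
For every even $d\geq4$,
\[
h_d(n)=\binom{n}{d+1}-\binom nd+O\big(n^{d-1/2}\big)\,.
\]
\end{theorem}

By Theorem~\ref{thm:LNPR}, the least possible density of the shadow of a $2$-dimensional almost-hypertree is $\Theta(1/n)$. Theorem~\ref{thm:main} and Observation~\ref{obs:rank} show that much sparser shadows occur in higher dimensions.

\begin{cor}\label{cor:shadow}
For every even $d\geq4$ and every $n>d$, there is a $d$-dimensional almost-hypertree on $n$ vertices whose shadow has $O(n^{d-1/2})$ faces and, therefore, density $O(n^{-3/2})$.
\end{cor}

The proof of Theorem~\ref{thm:main} constructs the complement of the hypercut. In even dimensions this complement is itself a coboundary, and we need it to contain an almost-hypertree while having hardly any faces to spare. We split most members of $V^{(d)}$ into small classes and arrange for the omitted faces to link each class along a single path. The path is the union of two matchings, chosen by the two highest vertices of the $d$-sets in the class. It is for these two vertices that dimension two has no room.

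We now turn to our second result. Since large $2$-dimensional almost-hypertrees always have a shadow, one may ask how many faces have to be given up to get rid of it. Linial, Newman, Peled, and Rabinovich~\cite{LNPR:19} constructed $2$-dimensional hyperforests with $\binom{n-1}{2}-O(n)$ faces whose shadow is empty over every field, and asked how large a hyperforest with empty shadow can be over $\F_2$. We show that one face fewer than an almost-hypertree is enough.

\begin{theorem}\label{thm:closed}
For every $n\geq5$, there is a $2$-dimensional hyperforest on $n$ vertices with $\binom{n-1}{2}-2$ faces and empty shadow. If $n$ is sufficiently large, there is no such hyperforest with more faces.
\end{theorem}

\subsection*{Notation}
We denote by $\one$ the constant function $1$ on $V^{(k)}$, where $k$ will be clear from the context. Note that $\delta\one=\one$ if $k$ is even and $\delta\one=0$ if $k$ is odd. In particular, for even $d$ the complement $\one+Z$ of a coboundary $Z\subseteq V^{(d+1)}$ is again a coboundary. We also use the identity $\delta\delta f=0$. We usually drop the braces around single vertices, writing $\sigma\cup v$ for $\sigma\cup\{v\}$. Implicit constants may depend on $d$.

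\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix an even integer $d\geq4$. Since $\binom{n-1}{d}=\binom nd-O(n^{d-1})$, the upper bound on $h_d(n)$ follows from Observation~\ref{obs:rank}, and our task is to construct a large hypercut.

The idea is to regard each omitted face $\rho$ as a linear equation $\delta f(\rho)=0$ in the $\binom nd$ unknown values of $f$. We first find a coboundary with about $\binom nd$ faces whose equations determine $f$ from its values on a sparse exceptional family. We then add a few vertices to take care of the exceptional values. The following definition connects the two steps.

Let $U$ be a finite set, $C\subseteq U^{(d)}$, and $B\subseteq U^{(d-1)}$. We call the pair $(C,B)$ \emph{determining} on $U$ if the zero function is the only $f\colon U^{(d)}\to\F_2$ such that
\begin{enumerate}
\item[(D1)] $f(\sigma)=0$ for every $\sigma\in U^{(d)}$ containing a member of $B$, and
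\item[(D2)] $\delta f(\rho)=0$ for every $\rho\in U^{(d+1)}$ with $\delta C(\rho)=1$.
\end{enumerate}

\subsection*{An economical determining pair}

The matchings in the next lemma come from the classical perfect one-factorisation of $K_{p+1}$ due to Kotzig~\cite{Ko:64}. Perfect one-factorisations were used in~\cite{AGKMS:23} to build families of graphs with Hamiltonian pairwise symmetric differences, and they play a similar part here.

\begin{lemma}\label{lem:core}
For every sufficiently large integer $N$, there are a set $U$ with $N-2\sqrt N\leq|U|\leq N$ and a determining pair $(C,B)$ on $U$ such that
\[
|C|\leq N^{d-1},\qquad |B|\leq 3N^{d-3/2},\qquad\text{and}\qquad |\delta C|\leq\binom Nd+2N^{d-1/2}\,.
\]
\end{lemma}

\begin{proof}
By Bertrand's postulate, there is an odd prime $p$ with $\sqrt N\leq p\leq2\sqrt N$. Set $m=\lfloor N/p\rfloor\leq\sqrt N$ and $U=[m]\times\F_p$, so that $U$ has the required size. We call $U_i=\{i\}\times\F_p$ the $i$th \emph{row}, and write $U_{<i}$ and $U_{>i}$ for the unions of the rows below and above it. The \emph{label} of the vertex $v=(i,z)$ is $\ell(v)=z$. The label $\ell(e)$ of a pair $e$ contained in a row is the sum of the labels of its two vertices. Every element of $\F_p$ is the label of exactly $(p-1)/2$ pairs in each row.

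For every $i\in[m]$ and $e\in U_i^{(2)}$, define
\[
C_e=\big\{\tau\cup e\cup y\colon \tau\in U_{<i}^{(d-3)},\ y\in U_{>i},\ \ell(y)=\ell(e)\big\}\,,
\]
and let $C$ be the union of all these families. The union is disjoint, because $e$ is the intersection of any $\sigma\in C_e$ with the second highest row that $\sigma$ meets. Hence, $\delta C=\sum_e\delta C_e$. A member of $C$ is determined by $\tau$, $y$, and one vertex of $e$, so $|C|\leq N^{d-1}$.

Call a subset of $U$ \emph{exceptional} if it contains a vertex with label $0$, two vertices in the same row, or two vertices with the same label. Let $B$ be the family of exceptional $(d-1)$-sets. Then
\[
|B|\leq mN^{d-2}+\frac{N(p+m)}{2}N^{d-3}\leq3N^{d-3/2}\,.
\]
Since $d-1\geq2$, every exceptional $d$-set contains a member of $B$.

\begin{claim}\label{cl:count}
$|\delta C|\leq\binom Nd+2N^{d-1/2}$.
\end{claim}

\begin{proof}
If $\delta C(\rho)=1$, then $\delta C_e(\rho)=1$ for some $i\in[m]$ and $e\in U_i^{(2)}$. In particular, $\rho=\sigma\cup v$ for some $\sigma\in C_e$ and $v\in U\setminus\sigma$. We consider the possible positions of $v$.

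Suppose that $v\in U_{<i}$. Then $\rho$ has $d-2$ vertices in $U_{<i}$, and the members of $C_e$ contained in $\rho$ are exactly the sets obtained by deleting one of them. As $d-2$ is even, we get $\delta C_e(\rho)=0$, so this case does not occur.

The case $v\in U_i$ accounts for at most $p|C|\leq2N^{d-1/2}$ faces in total.

If $v\in U_{>i}$, then $\rho=\tau\cup e\cup\{y,y'\}$, where $\tau\in U_{<i}^{(d-3)}$, $\{y,y'\}\in U_{>i}^{(2)}$, and $\ell(e)\in\{\ell(y),\ell(y')\}$. For each choice of $i$, $\tau$, and $\{y,y'\}$, there are at most $p-1$ possibilities for $e$. The same choice gives rise to the $p$ sets $\tau\cup x\cup\{y,y'\}\in U^{(d)}$ with $x\in U_i$. Different choices give rise to different $d$-sets, since $x$ is the only vertex of such a set with exactly two vertices in higher rows and $d-3$ vertices in lower rows. Thus, this case accounts for at most $\binom Nd$ faces.
\end{proof}

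\begin{claim}\label{cl:det}
The pair $(C,B)$ is determining on $U$.
\end{claim}

\begin{proof}
Let $f$ satisfy (D1) and (D2). By (D1), $f$ vanishes on all exceptional $d$-sets. Let $\sigma\in U^{(d)}$ be any other set, so that its vertices lie in distinct rows and have distinct labels. Write $\sigma=\tau\cup x\cup\{y,y'\}$, where $y$ and $y'$ are its two highest vertices and $x\in U_i$ is the third highest. Put $a=\ell(y)$ and $a'=\ell(y')$, and define $F\colon\F_p\to\F_2$ by
\[
F(z)=f\big(\tau\cup\{(i,z),y,y'\}\big)\,.
\]

Let $e=\{(i,z),(i,z')\}$ be a pair with $z+z'\in\{a,a'\}$ and consider $\rho=\tau\cup e\cup\{y,y'\}$. The only pair in $\rho$ that lies within a row is $e$, so $\delta C(\rho)=\delta C_e(\rho)$. Since $a\neq a'$, exactly one of the sets $\rho\setminus y$ and $\rho\setminus y'$ is in $C_e$, and no other subset of $\rho$ is. Hence, $\delta C(\rho)=1$, and (D2) gives $\delta f(\rho)=0$. All $d$-subsets of $\rho$ containing $e$ are exceptional, so this equation reads $F(z)=F(z')$.

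It follows that $F(z)=F(a-z)$ and $F(z)=F(a'-z)$ for every $z\in\F_p$, these identities being trivial when the two arguments coincide. Combining them, we get $F(z)=F(z+a'-a)$ for all $z$. As $p$ is prime and $a\neq a'$, the function $F$ is constant. Moreover, $F(0)=0$, because a set containing $(i,0)$ is exceptional. Therefore, $f(\sigma)=F(\ell(x))=0$.
\end{proof}

Claims~\ref{cl:count} and~\ref{cl:det} complete the proof of the lemma.
\end{proof}

\subsection*{From a determining pair to a hypercut}

Next, we show that the exceptional values can be dealt with at a cost of $O(n)$ faces for each member of $B$. We separate the members of $B$ from one another by evaluating polynomials of low degree, as in the superimposed codes of Kautz and Singleton~\cite{KS:64}.

\begin{lemma}\label{lem:complete}
Let $n$ be sufficiently large, let $|U|\leq n-\sqrt n$, and let $(C,B)$ be a determining pair on $U$. Write $D=\delta C\subseteq U^{(d+1)}$. Then there is a $d$-hypercut on $n$ vertices which omits at most
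\[
|D|+O\Big(n|B|+(n-|U|)\big(|C|+n^{d-1}\big)\Big)
\]
faces.
\end{lemma}

\begin{proof}
Choose a prime $q$ with $n^{1/4}\leq q\leq2n^{1/4}$ and a set $I\subseteq\F_q$ of size $6d$, and let $R=I\times\F_q$. Our vertex set is a disjoint union
\[
V=U\cup X\cup R\cup\{o\}\,,
\]
where the size of $X$ is chosen so that $|V|=n$. Since $|R|=O(n^{1/4})$ and $n$ is large, we have $|X|\geq d$. Put $W=U\cup X$ and regard $C$ as a subset of $W^{(d)}$. Set
\[
B^+=B\cup\{t\in W^{(d-1)}\colon t\cap X\neq\emptyset\}\,,
\]
so that $|B^+|\leq|B|+|X|n^{d-2}$.

As $q^4\geq n$, we may assign distinct polynomials $P_v$ over $\F_q$ of degree at most three to the vertices $v\in W$. We do this in such a way that $d$ of the vertices in $X$ receive constant polynomials. For $b=(\alpha,\beta)\in R$, let
\[
A_b=\Big\{t\in B^+\colon\sum_{v\in t}P_v(\alpha)=\beta\Big\}\,.
\]
Every member of $B^+$ lies in exactly $6d$ of these families, one for each $\alpha\in I$. We say that $b$ \emph{isolates} $t$ in $\sigma\in W^{(d)}$ if $t$ belongs to $A_b$ and is the only member of $A_b$ contained in $\sigma$.

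\begin{claim}\label{cl:isolate}
Let $t\in B^+$.
\begin{enumerate}
\item[(a)] For all $v,v'\in W\setminus t$, some $b\in R$ isolates $t$ in both $t\cup v$ and $t\cup v'$.
\item[(b)] For every $b\in R$ with $t\in A_b$, there is $x\in X\setminus t$ such that $b$ isolates $t$ in $t\cup x$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $t\in A_b$, where $b=(\alpha,\beta)$. Every other $(d-1)$-subset of $t\cup v$ arises from $t$ by replacing some $w\in t$ with $v$, and it can only lie in $A_b$ if $P_v(\alpha)=P_w(\alpha)$. So $b$ isolates $t$ in $t\cup v$ whenever
\begin{equation}\label{eq:avoid}
P_v(\alpha)\notin\{P_w(\alpha)\colon w\in t\}\,.
\end{equation}
Two of our polynomials agree in at most three points. Hence, at most $6(d-1)<|I|$ values of $\alpha$ violate~\eqref{eq:avoid} for $v$ or for $v'$, which proves~(a). For~(b), note that the right-hand side of~\eqref{eq:avoid} has at most $d-1$ elements. One of the $d$ vertices of $X$ with a constant polynomial therefore satisfies~\eqref{eq:avoid}, and this vertex cannot lie in $t$.
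\end{proof}

Define $g\colon V^{(d)}\to\F_2$ by setting $g(\sigma)=C(\sigma)$ for $\sigma\in W^{(d)}$, setting $g(t\cup b)=1+A_b(t)$ for $t\in W^{(d-1)}$ and $b\in R$, and letting $g$ vanish on all remaining $d$-sets. Let $Z=\delta g$. Since $d$ is even, for $\rho\in W^{(d+1)}$, $\sigma\in W^{(d)}$, $t\in W^{(d-1)}$, and $b\in R$ we have
\begin{equation}\label{eq:Z}
\begin{aligned}
Z(\rho)&=\delta C(\rho)\,, & Z(\sigma\cup b)&=C(\sigma)+\delta A_b(\sigma)\,,\\
Z(\sigma\cup o)&=C(\sigma)\,, &\qquad Z(t\cup\{b,o\})&=1+A_b(t)\,.
\end{aligned}
\end{equation}
Call a $d$-face \emph{regular} if it has at most one vertex outside $W$.

\begin{claim}\label{cl:rigid}
For every coboundary $u\subseteq V^{(d+1)}$ disjoint from $Z$, there is $\lambda\in\F_2$ such that $u$ agrees with $\lambda(\one+Z)$ on all regular faces.
\end{claim}

\begin{proof}
For $\sigma\in W^{(d)}$, $t\in W^{(d-1)}$, and $b\in R$, put
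\[
f(\sigma)=u(\sigma\cup o)\qquad\text{and}\qquad a_b(t)=u(t\cup\{b,o\})\,.
\]
By~\eqref{eq:Z}, $f$ vanishes on $C$ and $a_b$ vanishes outside $A_b$. Evaluating the identity $\delta u=0$ at $\rho\cup o$, where $\rho\in W^{(d+1)}$, and at $\sigma\cup\{b,o\}$ gives
\begin{equation}\label{eq:u}
u(\rho)=\delta f(\rho)\qquad\text{and}\qquad u(\sigma\cup b)=f(\sigma)+\delta a_b(\sigma)\,.
\end{equation}
If $\sigma\notin C$ and $b$ isolates $t$ in $\sigma$, then $Z(\sigma\cup b)=1$ and $\delta a_b(\sigma)=a_b(t)$. As $u$ vanishes on $Z$, we conclude that
\begin{equation}\label{eq:iso}
f(\sigma)=a_b(t)\quad\text{whenever $\sigma\notin C$ and $b$ isolates $t$ in $\sigma$.}
\end{equation}
Together with Claim~\ref{cl:isolate}(a), this shows that
\begin{equation}\label{eq:adj}
f(\sigma)=f(\sigma')\quad\text{whenever $\sigma,\sigma'\notin C$ contain a common member of $B^+$.}
\end{equation}

No $d$-set meeting $X$ lies in $C$. Any two $d$-subsets of $W$ containing a given $x\in X$ can be transformed into one another by exchanging one vertex at a time while keeping $x$. Consecutive sets in such a sequence share a member of $B^+$, so $f$ is constant on the $d$-sets containing $x$ by~\eqref{eq:adj}. Since any two vertices of $X$ lie in a common $d$-set, $f$ takes a single value $\lambda$ on all $d$-sets meeting $X$. Claim~\ref{cl:isolate}(b) and~\eqref{eq:iso} now yield $a_b(t)=\lambda$ for every $t\in A_b$, that is,
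\begin{equation}\label{eq:ab}
a_b=\lambda A_b\quad\text{for every $b\in R$.}
\end{equation}

Let $f'$ be the restriction of $f+\lambda(\one+C)$ to $U^{(d)}$. We check that $f'$ satisfies (D1) and (D2). Suppose that $\sigma\in U^{(d)}$ contains some $t\in B$. If $\sigma\in C$, then $f(\sigma)=0$. Otherwise,~\eqref{eq:adj} gives $f(\sigma)=f(t\cup x)=\lambda$ for any $x\in X$. In both cases $f'(\sigma)=0$, which is (D1). If $\rho\in D$, then $\rho\in Z$, so that
\[
\delta f'(\rho)=u(\rho)+\lambda\big(1+\delta C(\rho)\big)=0\,,
\]
which is (D2). Since $(C,B)$ is determining, $f'=0$. Recalling the values of $f$ on the sets meeting $X$, we obtain $f=\lambda(\one+C)$ on all of $W^{(d)}$. Substituting this and~\eqref{eq:ab} into~\eqref{eq:u}, we find that
\begin{gather*}
u(\rho)=\lambda\big(1+\delta C(\rho)\big)\,,\qquad u(\sigma\cup o)=\lambda\big(1+C(\sigma)\big)\,,\\
u(\sigma\cup b)=\lambda\big(1+C(\sigma)+\delta A_b(\sigma)\big)\,.
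\end{gather*}
In view of~\eqref{eq:Z}, this proves the claim.
\end{proof}

Fix a regular face $\rho_0\notin Z$, for instance $\sigma\cup o$ for some $\sigma\in W^{(d)}$ meeting $X$. The set $\one+Z$ is a coboundary which contains $\rho_0$ and is disjoint from $Z$. Among all coboundaries with these two properties, let $H$ be an inclusion-minimal one. Then $H$ is a hypercut. Indeed, if $H'$ were a non-empty coboundary properly contained in $H$, then one of the coboundaries $H'$ and $H+H'$ would contain $\rho_0$ and contradict the choice of $H$.

Since $\rho_0\in H$, Claim~\ref{cl:rigid} holds for $u=H$ with $\lambda=1$. So every face omitted by $H$ either is not regular or is a regular face of $Z$. There are at most
\[
(|R|+1)^2n^{d-1}=O\big(n^{d-1/2}\big)=O\big((n-|U|)n^{d-1}\big)
\]
faces of the first kind. By~\eqref{eq:Z}, $Z$ has at most $|D|+|X||C|$ faces inside $W$, exactly $|C|$ faces of the form $\sigma\cup o$, and at most $|C|+n|A_b|$ faces of the form $\sigma\cup b$ for each $b\in R$. The number of faces of the second kind is therefore at most
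\[
|D|+(n-|U|)|C|+6dn|B^+|\leq|D|+(n-|U|)\big(|C|+6dn^{d-1}\big)+6dn|B|\,.
\]
Adding the two estimates gives the lemma.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. For large $n$, apply Lemma~\ref{lem:core} with $N=\lfloor n-\sqrt n\rfloor$. The resulting set $U$ satisfies $\sqrt n\leq n-|U|\leq3\sqrt n+1$, and it carries a determining pair with
\[
|C|\leq n^{d-1},\qquad|B|\leq3n^{d-3/2},\qquad\text{and}\qquad|\delta C|\leq\binom nd+2n^{d-1/2}\,.
\]
By Lemma~\ref{lem:complete}, some $d$-hypercut on $n$ vertices omits at most $\binom nd+O(n^{d-1/2})$ faces, as required.

\section{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}

We begin with the upper bound. A hyperforest with more than $\binom{n-1}{2}-2$ faces is a hypertree or an almost-hypertree. The shadow of a hypertree consists of all the remaining faces and is non-empty for $n\geq4$. By Observation~\ref{obs:rank} and Theorem~\ref{thm:LNPR}, the shadow of an almost-hypertree has at least $(1/4+o(1))n^2$ faces, so it too is non-empty for large $n$.

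For the lower bound, we define two graphs $G_1$ and $G_2$ and take
\[
A=\{\rho\in V^{(3)}\colon\delta G_1(\rho)=1\text{ and }\delta G_2(\rho)=0\}\,.
\]
The coboundaries $\one+\delta G_1$ and $\delta G_2$ are disjoint from $A$ and together contain every face outside $A$. Hence, if $A$ is a hyperforest, then its shadow is empty. It remains to choose the graphs so that $A$ is a hyperforest of the right size.

\subsection*{The two graphs}
Consider an infinite sequence of vertices, starting with a vertex $w$, continuing with the vertices of a path $s_1s_2s_3s_4$, and then with the vertices of infinitely many disjoint paths on three vertices, one path after another. The \emph{position} of a vertex other than $w$ is its index on its own path. We define $G_1$ and $G_2$ on this sequence and then restrict them to the set $V$ of the first $n$ vertices.

The graph $G_1$ consists of the edges of all the paths, the edges from $w$ to the first vertex of every path, and the edge $ws_4$. Note that its only cycle is $ws_1s_2s_3s_4$.

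In $G_2$, the vertex $w$ is isolated, and the only edge within the vertex set of a path is the one joining positions $2$ and $3$. If $a_1a_2a_3$ is one of the three-vertex paths and $x$ lies on an earlier path, then $G_2(a_ix)$ is given by the following table. The last column only concerns $x=s_4$.
\[
\begin{array}{c|cccc}
\text{position of }x&1&2&3&4\\ \hline
a_1&1&1&0&0\\
a_2&0&0&1&0\\
a_3&0&0&1&1
\end{array}
\]

Among the first five vertices, $\delta G_1$ consists of the five triples formed by an edge of the cycle and the opposite vertex, while $\delta G_2$ consists of the triples containing $s_2s_3$. So the faces of $A$ on these vertices are
\begin{equation}\label{eq:seed}
ws_1s_3\,,\qquad s_1s_2s_4\,,\qquad s_1s_3s_4\,,\qquad\text{and}\qquad ws_2s_4\,.
\end{equation}

\subsection*{The links}
For a vertex $v$, let $L_v$ be the graph on the vertices preceding $v$ whose edges are the pairs $xy$ with $vxy\in A$.

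\begin{claim}\label{cl:tree}
If $v$ is not among the first five vertices, then $L_v$ is a spanning tree on the vertices preceding $v$.
\end{claim}

\begin{proof}
Let $a_1a_2a_3$ be the path containing $v$, and let $T$ be the subgraph of $G_1$ induced by $w$ and all earlier paths. Thus, $T$ is connected and has exactly one cycle, namely $ws_1s_2s_3s_4$. Exactly one $G_1$-neighbour $v^-$ of $v$ precedes $v$. A pair $xy$ of vertices preceding $v$ therefore satisfies $\delta G_1(vxy)=1$ if and only if it is an edge of $G_1$ avoiding $v^-$ or a non-edge of $G_1$ containing $v^-$. Call such pairs \emph{candidates}. A candidate $xy$ lies in $L_v$ if and only if
\begin{equation}\label{eq:tight}
G_2(xy)=G_2(vx)+G_2(vy)\,.
\end{equation}

Suppose first that $v=a_1$, so that $v^-=w$. The candidates are the edges of the earlier paths and the pairs $wx$ with $x$ in position $2$ or $3$. By the first row of the table,~\eqref{eq:tight} holds for all the path edges, and it holds for $wx$ exactly when $x$ is in position $3$. So $L_v$ consists of the earlier paths, each joined to $w$ by one edge.

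Next, suppose that $v=a_2$, so that $v^-=a_1$. The candidates are the edges of $T$ and the pairs $a_1x$ with $x$ on an earlier path. By the second row of the table,~\eqref{eq:tight} holds for every edge of $T$ except $s_3s_4$. Since $G_2(a_1a_2)=0$, it holds for $a_1x$ exactly when the first two rows agree at $x$, that is, when $x=s_4$. So $L_v$ is obtained from the tree $T-s_3s_4$ by adding the pendant edge $a_1s_4$.

Finally, suppose that $v=a_3$, so that $v^-=a_2$. The candidates are the edges of $T$, the pairs $wa_1$ and $wa_2$, and the pairs $a_2x$ with $x$ on an earlier path. By the third row of the table,~\eqref{eq:tight} holds for every edge of $T$ except $ws_4$. Since $G_2(a_1a_3)=0$ and $G_2(a_2a_3)=1$, it holds for $wa_1$ and fails for $wa_2$. It holds for $a_2x$ exactly when the last two rows differ at $x$, that is, when $x=s_4$. So $L_v$ is obtained from the tree $T-ws_4$ by adding the pendant edges $wa_1$ and $a_2s_4$.

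In all three cases, $L_v$ is a spanning tree.
\end{proof}

By~\eqref{eq:seed} and Claim~\ref{cl:tree},
\[
|A|=4+\sum_{k=6}^n(k-2)=\binom{n-1}{2}-2\,.
\]
To see that $A$ is a hyperforest, assume that some non-empty $A'\subseteq A$ covers every pair an even number of times, and let $v$ be the last vertex appearing in a face of $A'$. The pairs $xy$ with $vxy\in A'$ form a non-empty subgraph of $L_v$ in which all degrees are even. A tree has no such subgraph, so $v$ is among the first five vertices and $A'$ consists of faces from~\eqref{eq:seed}. But each of the pairs $ws_1$, $s_1s_2$, $s_3s_4$, and $ws_4$ lies in exactly one of these four faces, and each face contains one of these pairs. This contradiction completes the proof.

\section{Concluding Remarks}

Theorem~\ref{thm:main} gives the number of faces omitted by a largest hypercut asymptotically, but not exactly. We have no reason to think that the error term is optimal. It comes from balancing the number of $d$-sets with two vertices in the same row against the number with two vertices of the same label.

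\begin{problem}\label{prob:shadow}
For even $d\geq4$, determine the least size of the shadow of a $d$-dimensional almost-hypertree on $n$ vertices.
\end{problem}

For $n=d+3$, the answer is zero. Indeed, taking complements of faces turns coboundaries into even subgraphs of $K_n$ and hypercuts into cycles, and a Hamilton cycle attains the bound in Observation~\ref{obs:rank}. In general, there is a parity obstruction.

\begin{observation}\label{obs:parity}
If $d$, $n$, and $\binom{n-1}{d}$ are all even and $n>d\geq2$, then every $d$-dimensional almost-hypertree on $n$ vertices has a non-empty shadow.
\end{observation}

\begin{proof}
An almost-hypertree $A$ with empty shadow is the complement of a hypercut and, since $d$ is even, a coboundary. It is therefore a sum of sets of the form $\delta\{\sigma\}$ with $\sigma\in V^{(d)}$. Each of these has $n-d$ faces, so $|A|$ is even. But $|A|=\binom{n-1}{d}-1$ is odd.
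\end{proof}

We do not know of any other obstruction when $d\geq4$.

\begin{question}
Given an even $d\geq4$, does equality hold in Observation~\ref{obs:rank} for infinitely many $n$?
\end{question}

In the spirit of Theorem~\ref{thm:closed}, one may also insist on an empty shadow and give up a few faces instead.

\begin{question}
Given an even $d\geq4$ and a sufficiently large $n$, is there a $d$-dimensional hyperforest on $n$ vertices with at least $\binom{n-1}{d}-2$ faces and empty shadow?
\end{question}

\end{document}
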